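\documentclass[10pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\linedef}[1]{\textbf{#1}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\title[Magic squares of $k$th powers]{A linear threshold for magic squares of $k$th powers}
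\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variety $V_{n,k}$ of $n\times n$ magic squares of $k$th powers has ample anticanonical class exactly when $n>2k$, but the best general existence theorem for such squares requires $n$ to be of size $k\log k$. We remove the logarithm. For $n\geq 20k+120$, every sufficiently large integer is the magic sum of an $n\times n$ magic square of distinct positive $k$th powers, a statement that is false for $n\leq k$. In the same range, the smooth locus of $V_{n,k}$ satisfies weak approximation. We also prove that $V_{n,k}$ is of general type for $12\leq n<2k$. Under the Bombieri--Lang conjecture, the threshold for Zariski density of rational points is therefore linear in $k$.
\end{abstract}

\maketitle

\section*{Introduction and History}

\subsection*{Magic Squares of Powers}

A \linedef{magic square of $k$th powers} of order $n$ is an $n\times n$ array of $k$th powers of distinct positive integers in which the rows, the columns and the two diagonals have a common sum, the \linedef{magic sum}. Euler found one with $(n,k)=(4,2)$ in 1770. The case $(n,k)=(3,2)$ is a well-known open problem, whose geometry is studied by Auel and Singer \cite{AS}.

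These arrays are rational points on a complete intersection $V_{n,k}\subset\P^{n^2-1}$ of $2n$ hypersurfaces of degree $k$, with dualizing sheaf $\mathscr{O}(2nk-n^2)$. For $k=2$, V\'arilly-Alvarado \cite{VA} and Auel and Singer use the sign of $2nk-n^2$ to explain why magic squares of squares should be scarce for $n=3$ and plentiful for $n\geq5$. For general $k$, the same reasoning places the transition at $n=2k$. This paper asks how far the arithmetic follows that prediction.

For large $k$, the first examples came from multimagic squares and had order exponential in $k$ \cite{DEE}. In 2024, Flores \cite{Flores} and Rome and Yamagishi \cite{RY} brought the circle method to the subject. Let $n_0(k)$ be the least integer such that a magic square of $k$th powers exists in every order $n\geq n_0(k)$. Rome and Yamagishi proved that $n_0(2)\leq4$, that $n_0(k)$ is always finite, and that
\begin{equation}\label{eq:RY}
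n_0(k)\leq 4\lceil k(\log k+4.20032)\rceil+20\qquad(k\geq5).
\end{equation}
Their squares have magic sums of the form $np^k$ with $p$ prime.

\subsection*{Waring's Problem}

Let $G(k)$ be the least $s$ such that every large integer is a sum of at most $s$ positive $k$th powers. The logarithm in \eqref{eq:RY} comes from the bound for $G(k)$ of Br\"udern and Wooley \cite{BW}. Very recently, Chow and Dietmann \cite{CD} proved that $G(k)=O(k)$, by means of a large values argument in frequency space. Their constant was lowered by Wooley and then by Davidson, who obtains $\limsup G(k)/k<6.22$; see \cite{Davidson}.

\subsection*{Results and Structure of the Paper}

Our main result gives a linear bound for $n_0(k)$ and allows the magic sum to be prescribed.

\begin{theoremintro}[Magic Sums]\label{thm:sums}
Let $k\geq2$ and $n\geq20k+120$. Every sufficiently large integer $N$ is the magic sum of an $n\times n$ magic square of $k$th powers. For each $\eps>0$ and all large $N$, there are at least $N^{n^2/k-2n-1-\eps}$ such squares.
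\end{theoremintro}

In particular $n_0(k)\leq20k+120$, which improves \eqref{eq:RY} for all $k\geq14$. The range in Theorem~\ref{thm:sums} is optimal up to a constant factor. Indeed, a single row shows that the conclusion forces $n\geq G(k)$, and $G(k)\geq k+1$ by \cite[Theorem~394]{HW}.

In the same range, the rational points of $V_{n,k}$ are distributed as one expects on a Fano variety.

\begin{theoremintro}[Rational Points]\label{thm:points}
Let $k\geq2$ and $n\geq20k+120$. The smooth locus of $V_{n,k}$ satisfies weak approximation over $\Q$, and $V_{n,k}(\Q)$ is Zariski dense. For each $\eps>0$ and all large $H$, there are at least $H^{n^2-2nk-\eps}$ rational points of height at most $H$ with distinct positive coordinates.
\end{theoremintro}

The exponent $n^2-2nk$ is the one in Manin's conjecture. In the other direction, $V_{n,k}$ is very singular, so ampleness of its dualizing sheaf does not by itself determine its Kodaira dimension.

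\begin{theoremintro}[General Type]\label{thm:type}
If $12\leq n<2k$, then every resolution of $V_{n,k}$ is of general type.
\end{theoremintro}

Thus, if the Bombieri--Lang conjecture holds and $k\geq7$, the order from which $V_{n,k}(\Q)$ is always Zariski dense lies between $2k$ and $20k+120$. We do not reach the full range $n>2k$, and our results say nothing about the $3\times3$ problem.

In Section~\ref{sec:variety} we regard the cells of the square as the edges of a bipartite graph. A connectivity estimate for this graph gives Theorem~\ref{thm:type}. It also gives $\lfloor n/2\rfloor-1$ disjoint bases among the columns of the coefficient matrix. This is within one of the maximum, and about twice the number found in \cite{RY}.

Sections~\ref{sec:sums} and~\ref{sec:mean} prove a mean value estimate with $O(k)$ variables. The idea behind it is not ours. The large values argument is due to Chow and Dietmann, and its direct iteration on moments appears in \cite{Davidson}. We give a complete proof, with a weaker constant than Davidson's, because we need a version that tolerates congruence conditions and whose loss is small enough to be incurred in each of $2n+1$ equations. Section~\ref{sec:systems} deduces an approximation theorem for systems of diagonal equations, and Section~\ref{sec:final} proves Theorems~\ref{thm:sums} and~\ref{thm:points}.

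We write $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ for the distance from $\alpha$ to $\Z$. Logarithms are natural. An estimate containing $\eps$ holds for every $\eps>0$, with an implied constant depending on $\eps$.

\section{The Variety of Magic Squares of $k$th Powers}\label{sec:variety}

\subsection{Equations and Disjoint Bases}

Assume throughout this section that $n\geq5$. Let $\cC=\{1,\dots,n\}^2$ be the set of cells, and let $D$ and $D'$ be the two diagonals. A \linedef{line} is a row, a column or a diagonal. Let $\cM\subset\Q^{\cC}$ be the space of arrays $(X_c)$ whose line sums are all equal. We define $V_{n,k}$ to be the preimage of $\P(\cM)$ under the map $X_c=x_c^k$ from $\P^{n^2-1}$ to itself, and we write $\pi\colon V_{n,k}\to\P(\cM)$ for the induced map.

For $c\in\cC$, let $\lambda_c\in\{0,1\}^{2n+1}$ record which lines, other than the last column, contain $c$. The last column sum is determined by the other row and column sums. Hence the array $(x_c^k)$ has all line sums equal to $N$ if and only if
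\begin{equation}\label{eq:magic}
\sum_{c\in\cC}\lambda_cx_c^k=(N,\dots,N).
\end{equation}
Every linear combination of indicator functions of lines has the form
\begin{equation}\label{eq:forms}
\varphi(i,j)=a_i-b_j+\chi(i,j),\qquad \chi=t\,1_D+t'\,1_{D'}.
\end{equation}

Let $\Gamma$ be the complete bipartite graph whose vertices are the rows and columns and whose edges are the cells. Let $\Gamma^\circ$ be obtained from $\Gamma$ by deleting the edges in $D\cup D'$.

\begin{lemma}\label{lem:connect}
The graph $\Gamma^\circ$ is $(n-2)$-edge-connected.
\end{lemma}

\begin{proof}
Suppose that the smaller side of a cut consists of $p$ rows and $q$ columns, and put $u=p+q$, so that $1\leq u\leq n$. The cut contains $nu-2pq\geq nu-u^2/2$ edges of $\Gamma$, of which at most $2u$ lie in $D\cup D'$. The concave function $u(n-2-u/2)$ is at least $n-5/2$ at $u=1$ and at $u=n$. So the cut contains at least $n-2$ edges of $\Gamma^\circ$.
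\end{proof}

\begin{prop}\label{prop:bases}
There are $\lfloor n/2\rfloor-1$ pairwise disjoint sets $B\subset\cC$ for which $(\lambda_c)_{c\in B}$ is a basis of $\Q^{2n+1}$.
\end{prop}

\begin{proof}
By the theorem of Nash-Williams and Tutte, a $2r$-edge-connected graph has $r$ edge-disjoint spanning trees \cite[Section~2.4]{Diestel}. So $\Gamma^\circ$ has $\lfloor n/2\rfloor-1$ of them. Add to each tree one cell of $D\smallsetminus D'$ and one cell of $D'\smallsetminus D$, using different cells for different trees. Each resulting set $B$ has $2n+1$ cells.

Suppose that a combination \eqref{eq:forms} not involving the last column, so with $b_n=0$, vanishes on $B$. Vanishing on the tree forces all the $a_i$ and $b_j$ to be equal, hence zero. The two added cells then force $t=t'=0$. Thus no nonzero vector is orthogonal to all the $\lambda_c$ with $c\in B$.
\end{proof}

In particular $\dim\cM=n^2-2n$, and the term $\chi$ in \eqref{eq:forms} is determined by $\varphi$. For $S\subset\cC$, let $\nu(S)$ be the dimension of the space of linear relations among the coordinates $X_c$, $c\in S$, on $\cM$. Each such relation is a function \eqref{eq:forms} supported on $S$.

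\begin{lemma}\label{lem:support}
Let $S\subset\cC$ be nonempty.
\begin{enumerate}
\item If $\nu(S)\geq1$, then $2|S|\geq(n-2)(\nu(S)+1)$.
\item If $n\geq12$ and some nonzero element of $\cM\otimes\C$ vanishes on $S$, then $2|S|\geq n\,\nu(S)+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that deleting $S$ from $\Gamma^\circ$ leaves $z+1$ components. If $\varphi$ is supported on $S$, then the labelling of the vertices by the $a_i$ and $b_j$ is constant on each component. So $\varphi-\chi$ lies in a fixed space of dimension $z$. Hence $\nu(S)\leq z+u$, where $u\leq2$ is the dimension of the space of functions $\chi$ supported on $S$. The set $S$ contains at least $u(n-1)$ cells of $D\cup D'$. If $z\geq1$, it also contains at least $(n-2)(z+1)/2$ other cells, by Lemma~\ref{lem:connect}. If $z=0$, then $u\geq1$. In both cases $2|S|\geq(n-2)(z+u+1)$.

(2) The case $\nu(S)=0$ is trivial, and the cases $1\leq\nu(S)\leq4$ follow from (1). Suppose that $\nu(S)\geq5$, and that deleting $S$ from $\Gamma$ leaves $y+1$ components. The relations supported on $S$ with $\chi=0$ form a space of dimension at most $y$. So $\nu(S)\leq y+2$, and $y\geq3$.

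The support of a nonzero element of $\cM\otimes\C$ meets every vertex of $\Gamma$ if its line sum is nonzero. If its line sum is zero, the support has no vertex of degree one, and so contains a cycle. In either case $y\leq2n-3$.

A component with $v$ vertices has at most $v^2/4$ edges, and $v^2+w^2\leq(v+w-1)^2$ for $v,w\geq2$. Hence $n^2-|S|\leq(2n-y)^2/4$, and
\[
2|S|-n\,\nu(S)\geq\tfrac12y(2n-y)-2n\geq\tfrac32(2n-3)-2n\geq2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:integral}
The scheme $V_{n,k}$ is a geometrically integral complete intersection of dimension $n^2-2n-1$. The open subset $V_{n,k}^\circ$ on which no coordinate vanishes is smooth and dense.
\end{prop}

\begin{proof}
The map $\pi$ is finite and flat, being a base change of the $k$th power map. This gives the dimension, and $V_{n,k}$ is cut out by $2n$ equations. By Lemma~\ref{lem:support}(1), every nonzero relation on $\cM$ involves at least three coordinates. So the equations $X_c=0$ define $n^2$ distinct hyperplanes in $\P(\cM)$. By flatness, the preimage $V_{n,k}^\circ$ of their complement is schematically dense. It is the \'etale cover obtained by extracting $k$th roots of the functions $X_c/X_{c_0}$, for a fixed cell $c_0$ and all $c\neq c_0$. The orders of these functions along the hyperplanes show that they are independent modulo $k$th powers over $\C$. By Kummer theory, the cover is geometrically connected.
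\end{proof}

\subsection{Kodaira Dimension}

We write down enough pluricanonical forms explicitly.

\begin{proof}[Proof of Theorem~\ref{thm:type}]
We work over $\C$. Let $\widetilde V\to V_{n,k}$ be a resolution, and let $\Omega$ generate the trivial line bundle $\omega_{\P(\cM)}(n^2-2n)$. The expression
\[
\sigma=\pi^*\Bigl(\Omega^{\otimes n}\Big/\prod_{c\in\cC}X_c^{\,n-2}\Bigr)
\]
has degree zero, so it is a nonzero rational $n$-canonical form on $\widetilde V$. Suppose that $(X_b)_{b\in B}$ is a basis of $\cM^\vee$, and fix $b_0\in B$. Then $\pi^*(\Omega/\prod_{b\in B}X_b)$ is a constant multiple of $\omega_B=\bigwedge_{b\neq b_0}d\log(x_b/x_{b_0})$. So, up to a constant,
\begin{equation}\label{eq:sigma}
\sigma=\omega_B^{\otimes n}\prod_{b\in B}x_b^{kn}\prod_{c\in\cC}x_c^{-k(n-2)}.
\end{equation}

Let $E$ be a prime divisor on $\widetilde V$. Scale the coordinates so that the orders $v_c=\ord_E(x_c)$ have minimum $0$, and let $M$ be their maximum. We claim that $\ord_E(\sigma)\geq M$. If $M=0$, this is clear from \eqref{eq:sigma}.

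Otherwise, put $S_j=\{c:v_c\geq j\}$ for $1\leq j\leq M$. A general point of $E$ gives a nonzero element of $\cM\otimes\C$ that vanishes on every $S_j$. The sets $S_j$ are nested, so we may choose $B$ with $|B\cap S_j|=|S_j|-\nu(S_j)$ for all $j$. A wedge of logarithmic differentials has at most a simple pole along $E$. Hence \eqref{eq:sigma} and Lemma~\ref{lem:support}(2) give
\[
\ord_E(\sigma)\geq-n+k\sum_{j=1}^M\bigl(2|S_j|-n\,\nu(S_j)\bigr)\geq2kM-n\geq M,
\]
because $n\leq2k-1$. This proves the claim.

It follows that all the forms $(x_c/x_{c'})\sigma$ are regular on $\widetilde V$. Their ratios generate the function field, so the $n$-canonical map is birational onto its image.
\end{proof}

\section{Exponential Sums to $k$th Power Moduli}\label{sec:sums}

In this section we prove a large sieve inequality for $k$th powers modulo $m^k$. On a progression of difference $m^h$, the polynomial $x^k$ has degree less than $k/h$ modulo $m^k$, and our saving depends only on this smaller degree. We use Vinogradov's mean value theorem in the form proved by Bourgain, Demeter and Guth \cite{BDG}: for $d\geq2$,
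\begin{equation}\label{eq:VMVT}
\int_{[0,1)^d}\Bigl|\sum_{1\leq z\leq Z}e(\alpha_1z+\dots+\alpha_dz^d)\Bigr|^{d(d+1)}d\boldsymbol\alpha\ll Z^{d(d+1)/2+\eps}.
\end{equation}

Fix integers $h$ and $d$, and define $\rho$, as follows:
\begin{equation}\label{eq:hd}
h\geq1,\qquad2\leq d\leq k-1,\qquad h(d+1)\geq k,\qquad\rho=\frac{2}{5(d^2+d+1)}.
\end{equation}
Let $P$ be a large integer. Let $m$ be a squarefree positive integer with at most $w$ prime factors, all larger than $k$, and suppose that $m^h\leq AP^{3/5}$. Implied constants in this section depend on $k$, $w$, $A$ and $\eps$. The unit group modulo an odd prime power is cyclic. So for $1\leq j\leq k$, the map $x\mapsto x^j$ on the units modulo any divisor of $m^k$ has fibers of size at most $k^w$.

The second case of the next proof is a congruence analogue of Heath-Brown's derivative test \cite{HB}.

\begin{lemma}\label{lem:expsum}
For every integer $b$,
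\[
\sum_{\substack{1\leq x\leq P\\(x,m)=1}}e\Bigl(\frac{bx^k}{m^k}\Bigr)=\frac{P}{m^k}\sum_{\substack{x\bmod m^k\\(x,m)=1}}e\Bigl(\frac{bx^k}{m^k}\Bigr)+O(P^{1-\rho+\eps}).
\]
\end{lemma}

\begin{proof}
Write $b/m^k=a/q$ in lowest terms. Let $\psi(x)=e(ax^k/q)$ if $(x,m)=1$, and let $\psi(x)=0$ otherwise. The main term is $P$ times the mean value of the periodic function $\psi$. So the lemma follows if $\psi$ has a period $O(P^{1-\rho})$. It also follows if every sum of $P$ consecutive values of $\psi$ is $O(P^{1-\rho+\eps})$. We show that one of these two statements holds. Put $Q=m^h$ and $q_i=q/(q,Q^i)$. Then $q_i/q_{i+1}$ divides $Q$, and $q_{d+1}=1$.

\emph{Case 1: $q_2\leq P^{2/5-\rho}$.} Put $Q'=Qq_2\ll P^{1-\rho}$. Since $m\mid Q'$ and $q\mid (Q')^2$, we have
\[
\psi(x+Q'z)=\psi(x)\,e\bigl(zkax^{k-1}Q'/q\bigr).
\]
Let $q'=q/(q,Q')$, a divisor of $Q'$. If $q'=1$, then $\psi$ has period $Q'$. Otherwise, let $x$ run over the classes modulo $Q'$ that are coprime to $m$. The fraction $kax^{k-1}Q'/q$ has exact denominator $q'$, and it takes each value modulo $1$ at most $k^wQ'/q'$ times. Summing the geometric series in $z$, we find that the sum of $\psi$ over any interval is
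\[
\ll\frac{Q'}{q'}\sum_{0<r<q'}\|r/q'\|^{-1}\ll Q'\log(2Q').
\]

\emph{Case 2: $q_2>P^{2/5-\rho}$.} Put $Z=\lfloor P^{2/5-\rho}\rfloor$. Since $\rho\leq2/35$, we have $Z^2>Q$ for large $P$. Define
\[
F(\boldsymbol\alpha;u)=\sum_{1\leq z\leq u}e(\alpha_1z+\dots+\alpha_dz^d),\qquad\alpha_i(x)=\binom ki\frac{ax^{k-i}Q^i}{q}\bmod1.
\]
Let $J$ be a set of $P$ consecutive integers, and let $J^*$ be the set of its elements that are coprime to $m$. We shift $x$ by $Qz$ and average over $1\leq z\leq Z$. The terms of degree greater than $d$ in $z$ are integers, so
\begin{equation}\label{eq:shift}
\Bigl|\sum_{x\in J}\psi(x)\Bigr|\leq\frac1Z\sum_{x\in J^*}|F(\boldsymbol\alpha(x);Z)|+O(QZ),
\end{equation}
and $QZ\ll P^{1-\rho}$.

Put $t=d(d+1)/2$, and partition $[0,1)^d$ into $Z^t$ boxes with sides $Z^{-1},\dots,Z^{-d}$. If $\boldsymbol\alpha$ and $\boldsymbol\beta$ lie in the same box, partial summation gives
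\[
|F(\boldsymbol\alpha;Z)|\ll|F(\boldsymbol\beta;Z)|+\frac1Z\sum_{1\leq u<Z}|F(\boldsymbol\beta;u)|.
\]
Raising this to the power $2t$, averaging over $\boldsymbol\beta$ in the box and applying \eqref{eq:VMVT}, we get
\begin{equation}\label{eq:boxes}
\sum_{\text{boxes}}\ \sup_{\boldsymbol\alpha\in\text{box}}|F(\boldsymbol\alpha;Z)|^{2t}\ll Z^{2t+\eps}.
\end{equation}

Let $\cX$ be the set of $x\in J^*$ for which $\boldsymbol\alpha(x)$ lies in a given box. We show by descending induction that $\cX$ meets $O(1)$ classes modulo $q_i$, for $d+1\geq i\geq2$. This is trivial for $i=d+1$. Let $2\leq i\leq d$, and let $x,x'\in\cX$ be congruent modulo $q_{i+1}$. The denominator of $\alpha_i(x)-\alpha_i(x')$ divides $q_i/q_{i+1}\leq Q$, while $\|\alpha_i(x)-\alpha_i(x')\|\leq Z^{-2}<1/Q$. So $\alpha_i(x)=\alpha_i(x')$. As $a\binom ki$ is coprime to $q$, this means that $x^{k-i}\equiv(x')^{k-i}\pmod{q_i}$. Thus each class modulo $q_{i+1}$ accounts for at most $k^w$ classes modulo $q_i$, which completes the induction.

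It follows that $|\cX|\ll P/q_2+1\ll P^{3/5+\rho}$. By H\"older's inequality and \eqref{eq:boxes}, the first term on the right of \eqref{eq:shift} is
\[
\ll Z^{-1}P^{1-1/(2t)}\bigl(P^{3/5+\rho}Z^{2t+\eps}\bigr)^{1/(2t)}\ll P^{1-(2/5-\rho)/(2t)+\eps}.
\]
Finally, $(2/5-\rho)/(2t)=\rho$ by \eqref{eq:hd}.
\end{proof}

We now apply the duality argument of Hal\'asz and Montgomery \cite{Montgomery}.

\begin{prop}\label{prop:sieve}
Let $u_x$ be complex numbers with $|u_x|\leq1$, supported on the integers $1\leq x\leq P$ coprime to $m$. For every set $\cT$ of residues modulo $m^k$,
\[
\sum_{a\in\cT}\Bigl|\sum_xu_x\,e\Bigl(\frac{ax^k}{m^k}\Bigr)\Bigr|^2\ll P^2+|\cT|P^{2-\rho+\eps}.
\]
\end{prop}

\begin{proof}
Let $(v_a)_{a\in\cT}$ satisfy $\sum|v_a|^2=1$, and put $\widehat v(y)=\sum_av_ae(ay/m^k)$. Expand the square below and apply Lemma~\ref{lem:expsum} with $b=a-a'$ to each pair $a,a'\in\cT$. This gives
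\[
\sum_{\substack{1\leq x\leq P\\(x,m)=1}}|\widehat v(x^k)|^2=\frac P{m^k}\sum_{\substack{x\bmod m^k\\(x,m)=1}}|\widehat v(x^k)|^2+O(|\cT|P^{1-\rho+\eps}).
\]
Each residue modulo $m^k$ is the $k$th power of at most $k^w$ units. So the main term is at most $k^wP$, by Parseval's identity. By Cauchy--Schwarz,
\[
\Bigl|\sum_xu_x\widehat v(x^k)\Bigr|^2\ll P\bigl(P+|\cT|P^{1-\rho+\eps}\bigr).
\]
The supremum of the left side over $(v_a)$ is the sum in the statement.
\end{proof}

\section{A Mean Value Estimate}\label{sec:mean}

In this section we estimate moments of Weyl sums over integers with many prime factors of comparable size. Let $Y$ be large. For a finite set $I$ of positive integers, let $\cA_I=\cA_I(Y)$ be the set of products $\prod_{i\in I}p_i$, where $p_i$ is a prime in $(2^{i-1}Y,2^iY]$. Put
\[
g_I(\alpha)=\sum_{x\in\cA_I}e(\alpha x^k),\qquad U_s(I)=\int_0^1|g_I(\alpha)|^s\,d\alpha.
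\]
Implied constants in this section may depend on every parameter except $Y$. For even $s$, the moment $U_s(I)$ counts the solutions of an equation, so it does not decrease if the set of summation is enlarged.

\begin{theorem}\label{thm:mean}
Let $k\geq2$ and $0<\delta\leq k/128$, and let $s$ be an even integer with
\[
s\geq8.36k+2+\frac{10}3\log\frac k{128\delta}.
\]
Then there is an integer $L\geq1$ such that $U_s(\{1,\dots,L\})\ll Y^{L(s-k+\delta)}$.
\end{theorem}

\subsection{The Iteration}

\begin{defi}
A number $\Delta>0$ is \linedef{admissible} for an even integer $s$ if for every $\eta>0$ there is a constant $C\geq0$ such that, for every finite set $I$,
\[
U_s(I)\ll Y^{(s-k+\Delta+\eta)|I|+C}.
\]
Here $C$ is independent of $I$, but the implied constant need not be.
\end{defi}

Our starting point is a theorem of Wooley \cite[Theorem~2.1 and its corollary]{Wooley}. Let $k\geq4$, let $s\geq4$ be even, and let $\eta>0$. The theorem provides $\eta'>0$ such that the sum of $e(\alpha x^k)$ over the integers $1\leq x\leq P$ with no prime factor above $P^{\eta'}$ has $s$th moment
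\[
\ll P^{s-k+k\exp(1-s/k)+\eta}.
\]
This applies to $\cA_I$, with $P\asymp Y^{|I|}$, when $|I|\geq2/\eta'$. For smaller $|I|$ we use the trivial bound $U_s(I)\ll Y^{s|I|}$ and take $C=2k/\eta'$. Hence
\begin{equation}\label{eq:start}
k\exp(1-s/k)\ \text{ is admissible for }s.
\end{equation}

\begin{prop}\label{prop:step}
Let $h$, $d$ and $\rho$ satisfy \eqref{eq:hd}, and put $\theta=3/(5h)$. If $s\geq k$ is even and $\Delta$ is admissible for $s$, then
\[
\Delta'=\max\{\Delta-\rho,\ (1-\theta)\Delta\}
\]
is admissible for $s+2$.
\end{prop}

\begin{proof}
Fix $\eta>0$, let $C$ be the corresponding constant for $\Delta$ and $s$, and put $C'=C+\Delta+\eta$. We prove by induction on $\ell=|I|$ that
\begin{equation}\label{eq:goal}
U_{s+2}(I)\ll Y^{(s+2-k+\Delta'+2\eta)\ell+C'}.
\end{equation}
This is trivial for $\ell=0$. For $\ell\geq1$, put $P=\lfloor\prod_{i\in I}2^iY\rfloor\asymp Y^\ell$. We divide $[0,1)$ into three sets.

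The first set consists of the $\alpha$ with $|g_I(\alpha)|^2\leq P^{2-\rho+\eta}$. It contributes at most $P^{2-\rho+\eta}U_s(I)$ to $U_{s+2}(I)$. This satisfies \eqref{eq:goal}, because $\Delta-\rho\leq\Delta'$.

The second set consists of the remaining $\alpha$ for which there are a nonempty set $K\subset I$ and an element $r\in\cA_K$ with
\[
|g_{I\smallsetminus K}(\alpha r^k)|\geq2^{-\ell-1}|g_I(\alpha)|.
\]
It contributes $\ll\sum_{K\neq\varnothing}Y^{|K|}U_{s+2}(I\smallsetminus K)$. This satisfies \eqref{eq:goal} by the inductive hypothesis, because $s+2-k\geq1$.

Let $\mathfrak L$ be the rest of $[0,1)$. Choose $J\subset I$ with $|J|=\lfloor\theta\ell\rfloor$. Every $m\in\cA_J$ has $m^h\ll P^{3/5}$, and so satisfies the hypotheses of Section~\ref{sec:sums}. Let $g^{(m)}$ be the part of the sum $g_I$ with $(x,m)=1$. For $K\subset J$, let $m_K$ be the divisor of $m$ that lies in $\cA_K$. By inclusion and exclusion,
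\[
g^{(m)}(\alpha)=\sum_{K\subset J}(-1)^{|K|}g_{I\smallsetminus K}(\alpha m_K^k).
\]
Therefore
\begin{equation}\label{eq:large}
4|g^{(m)}(\alpha)|^2\geq|g_I(\alpha)|^2>P^{2-\rho+\eta}\qquad(\alpha\in\mathfrak L).
\end{equation}

For $\beta\in[0,1)$, let $\cT_\beta$ be the set of integers $0\leq a<m^k$ with $(\beta+a)/m^k\in\mathfrak L$. Proposition~\ref{prop:sieve}, with $\eps=\eta/2$, gives
\[
\sum_{a\in\cT_\beta}\Bigl|g^{(m)}\Bigl(\frac{\beta+a}{m^k}\Bigr)\Bigr|^2\ll P^2+|\cT_\beta|P^{2-\rho+\eta/2}.
\]
By \eqref{eq:large}, the last term is absorbed by the left side when $Y$ is large. So the left side is $O(P^2)$, and by \eqref{eq:large} the same holds with $g_I$ in place of $g^{(m)}$. The substitution $\alpha=(\beta+a)/m^k$ now shows that
\[
\int_{\mathfrak L}|g_I(\alpha)|^2\,|g_{I\smallsetminus J}(\alpha m^k)|^s\,d\alpha\ll m^{-k}P^2\,U_s(I\smallsetminus J).
\]
Since $g_I(\alpha)=\sum_{m\in\cA_J}g_{I\smallsetminus J}(\alpha m^k)$, H\"older's inequality gives
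\begin{align*}
\int_{\mathfrak L}|g_I(\alpha)|^{s+2}\,d\alpha&\ll|\cA_J|^{s-1}\sum_{m\in\cA_J}m^{-k}P^2\,U_s(I\smallsetminus J)\\
&\ll Y^{(s+2-k)\ell+(\Delta+\eta)(\ell-|J|)+C}.
\end{align*}
As $\ell-|J|\leq(1-\theta)\ell+1$, this too satisfies \eqref{eq:goal}.
\end{proof}

\subsection{Counting the Steps}

As $\Delta$ decreases we can afford a larger degree $d$, and hence a larger $\theta$. This acceleration removes the logarithm.

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
For $k=2$ and $k=3$ we have $s\geq2^k$. The result then follows from Hua's lemma \cite[Lemma~2.5]{Vaughan}, which bounds the $2^k$th moment of $\sum_{x\leq P}e(\alpha x^k)$ by $O(P^{2^k-k+\eps})$.

Let $k\geq4$. Suppose that $\Delta\leq k/128$ is admissible for an even integer $s'\geq k$, and put
\[
y=(2k^2\Delta)^{1/3}\leq k/4,\qquad h=\lceil y\rceil,\qquad d=\max\{2,\lceil k/h\rceil-1\}.
\]
Then \eqref{eq:hd} holds. Since $d\leq k/y$ and $k/y\geq4$, we have $d^2+d+1\leq\frac{21}{16}(k/y)^2$. Thus
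\[
\rho\geq\frac{32}{105}\cdot\frac{y^2}{k^2}\geq\frac3{10}\cdot\frac{y^2}{k^2}\geq\frac{3}{5h}\cdot\frac{y^3}{2k^2}=\theta\Delta.
\]
By Proposition~\ref{prop:step}, $(1-\theta)\Delta$ is admissible for $s'+2$. The corresponding value of $y$ is
\[
y'=y(1-\theta)^{1/3}\leq y\Bigl(1-\frac1{5h}\Bigr).
\]
Hence each step lowers $y+\log y$ by at least $(y+1)/(5h)\geq1/5$.

Let $s_0$ be the least even integer with $s_0\geq(1+\log128)k$, so that $s_0<5.86k+2$. By \eqref{eq:start}, $\Delta_0=k/128$ is admissible for $s_0$, and it corresponds to $y_0=k/4$. After $j=(s-s_0)/2$ steps we obtain a number $\Delta_j$ that is admissible for $s$, with
\[
\log\frac{\Delta_j}{\Delta_0}=3\log\frac{y_j}{y_0}<\frac{3k}4-\frac{3j}5.
\]
The hypothesis on $s$ gives $j\geq\frac54k+\frac53\log(\Delta_0/\delta)$, so $\Delta_j<\delta$. Take $\eta=(\delta-\Delta_j)/2$ in the definition of admissibility, and then take any positive integer $L\geq C/\eta$.
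\end{proof}

\section{Systems of Diagonal Equations}\label{sec:systems}

In this section we apply the circle method to a system whose coefficient matrix has many disjoint bases, following the general plan of Davenport and Lewis \cite{DL} and of Br\"udern and Cook \cite{BC}. Let $\cC$ be any finite set, let $\lambda_c\in\Z^R$ for $c\in\cC$, and put
\[
\Phi(x)=\sum_{c\in\cC}\lambda_cx_c^k.
\]
We call $B\subset\cC$ a \linedef{basis} if $(\lambda_c)_{c\in B}$ is a basis of $\Q^R$, and we write $\det B$ for its determinant.

\begin{theorem}\label{thm:system}
Let $k\geq2$ and $R\geq3$, and suppose that $\cC$ contains at least $9.4k+7\log(kR)-4$ pairwise disjoint bases. Then there is a finite set $\Sigma_0$ of primes with the following property.

Let $\Sigma\supset\Sigma_0$ be a finite set of primes. Let $\xi_\infty\in\R^{\cC}$ and $\xi_p\in\Z_p^{\cC}$, for $p\in\Sigma$, have no zero coordinate, and let $\cU_v$ be a neighborhood of $\xi_v$ for each $v\in\Sigma\cup\{\infty\}$. Then there are neighborhoods $\cN_v$ of $\Phi(\xi_v)$ for which the following holds for each $\eps>0$ and all large real $P$. If $\mu\in\Z^R$ satisfies $P^{-k}\mu\in\cN_\infty$ and $\mu\in\cN_p$ for all $p\in\Sigma$, then at least $P^{|\cC|-Rk-\eps}$ vectors $x\in\Z^{\cC}$ satisfy
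\[
\Phi(x)=\mu,\qquad P^{-1}x\in\cU_\infty,\qquad x\in\cU_p\quad(p\in\Sigma).
\]
\end{theorem}

The proof occupies the rest of this section. Implied constants are independent of $P$ and $\mu$. Put
\[
T=k+3,\qquad\delta=\frac1{4kR^2}\leq\frac k{128}.
\]
Let $s$ be the least even integer allowed by Theorem~\ref{thm:mean}, and let $L$ be the integer that theorem provides. Then
\[
s+T\leq9.36k+7+\tfrac{10}3\log(k^2R^2/32)\leq9.4k+7\log(kR)-4.
\]
So we may write $\cC=\cC_1\sqcup\cC_2$, where $\cC_1$ is a disjoint union of bases $B_1,\dots,B_T$ and $\cC_2$ contains $s$ disjoint bases. Write $\Phi=\Phi_1+\Phi_2$ accordingly. The variables in $\cC_1$ will produce the main term, and those in $\cC_2$ will supply the mean value.

\subsection{Local Densities}

We identify $\Q_p/\Z_p$ with a subgroup of $\Q/\Z$, and put $S_p(a)=\int_{\Z_p}e(ax^k)\,dx$ for $a\in\Q_p/\Z_p$. Suppose that $p\nmid k$ and that $a$ has order $p^{uk+v}$ with $1\leq v\leq k$. By \cite[Lemmas~4.3 and~4.4]{Vaughan}, $|S_p(a)|\leq kp^{-u-1/2}$ if $v=1$, and $|S_p(a)|\leq p^{-u-1}$ otherwise. Since $T=k+3\geq5$, it follows that $\sum_{a\neq0}|S_p(a)|^T\ll p^{-3/2}$.

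If also $p\nmid\det B_t$ for all $t$, then each map $a\mapsto(\lambda_c\cdot a)_{c\in B_t}$ is an automorphism of $(\Q_p/\Z_p)^R$. The inequality of arithmetic and geometric means, applied to the $T$ bases, then gives
\[
E_p:=\sum_{0\neq a\in(\Q_p/\Z_p)^R}\ \prod_{c\in\cC_1}|S_p(\lambda_c\cdot a)|\leq\Bigl(\sum_{a\in\Q_p/\Z_p}|S_p(a)|^T\Bigr)^R-1\ll p^{-3/2}.
\]
Let $\Sigma_0$ consist of the primes that divide $k\prod_t\det B_t$ or have $E_p>1/2$.

Now let $\Sigma$, $\xi_v$ and $\cU_v$ be given. Let $W$ be a high power of $\prod_{p\in\Sigma}p$. For $p\in\Sigma$, we then have $\xi_p+W\Z_p^{\cC}\subset\cU_p$. By Hensel's lemma, the $k$th power map carries the uniform measure on $\xi_{p,c}+W\Z_p$ to the uniform measure on $\xi_{p,c}^k+k\xi_{p,c}^{k-1}W\Z_p$. Hence $\Phi_1$ carries the uniform measure on $\prod_{c\in\cC_1}(\xi_{p,c}+W\Z_p)$ to the uniform measure on a coset $\Phi_1(\xi_p)+\Lambda_p$ of an open subgroup $\Lambda_p\subset\Z_p^R$. Put $\cN_p=\Phi(\xi_p)+\Lambda_p$.

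Choose a power $W'$ of $W$ with $W'\Z_p^R\subset\Lambda_p$ for all $p\in\Sigma$. For each $c\in\cC$, choose a nonzero integer $b_c$, of the same sign as $\xi_{\infty,c}$, with $b_c\in\xi_{p,c}+W'\Z_p$ for all $p\in\Sigma$. For $a\in\Q/\Z$, let $S^{(c)}(a)$ be the mean value of $e(ax^k)$ over the integers $x\equiv b_c\pmod W$. For $\mu'\in\Z^R$, define
\[
\mathfrak S(\mu')=\sum_{a\in(\Q/\Z)^R}e(-a\cdot\mu')\prod_{c\in\cC_1}S^{(c)}(\lambda_c\cdot a).
\]
By the Chinese remainder theorem, this series is a product of local factors. The factor at $p\notin\Sigma$ is real and lies within $E_p$ of $1$. The factor at $p\in\Sigma$ is a finite sum, equal to $[\Z_p^R:\Lambda_p]$ when $\mu'\in\Phi_1(\xi_p)+\Lambda_p$. So the series converges absolutely and uniformly in $\mu'$, and
\begin{equation}\label{eq:series}
\mathfrak S(\mu')\gg1\qquad\text{if }\mu'\in\Phi_1(\xi_p)+\Lambda_p\text{ for all }p\in\Sigma.
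\end{equation}

We may assume that $\cU_\infty$ is a product of bounded open intervals that do not contain $0$. For $c\in\cC_1$, choose a smooth function $0\leq\phi_c\leq1$, compactly supported in the interval indexed by $c$, with $\phi_c(\xi_{\infty,c})>0$. Put $v_c(\gamma)=\int\phi_c(t)e(\gamma t^k)\,dt$. The map $\Phi_1$ is a submersion on the support of the measure $\prod_c\phi_c(t_c)\,dt_c$. So the image of this measure has a smooth, compactly supported density $\mathfrak J$ on $\R^R$, with $\mathfrak J(\Phi_1(\xi_\infty))>0$. The Fourier transform of $\mathfrak J$ is the rapidly decreasing function $\prod_{c\in\cC_1}v_c(\lambda_c\cdot\gamma)$.

\subsection{Major and Minor Arcs}

For $c\in\cC_1$ and $\alpha\in(\R/\Z)^R$, put
\[
f_c(\beta)=\sum_{x\equiv b_c\ (\mathrm{mod}\ W)}\phi_c(x/P)\,e(\beta x^k),\qquad F(\alpha)=\prod_{c\in\cC_1}f_c(\lambda_c\cdot\alpha).
\]
Let $\mathfrak M$ be the set of $\alpha=a+P^{-k}\gamma$, where $a\in(\Q/\Z)^R$ has order at most $P^{1/3}$ and $\max_i|\gamma_i|\leq P^{1/3}$. The boxes around different points $a$ are disjoint for large $P$. Let $\mathfrak m$ be the complement of $\mathfrak M$.

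\begin{lemma}\label{lem:major}
Uniformly in $\mu'\in\Z^R$, as $P\to\infty$,
\[
\int_{\mathfrak M}F(\alpha)e(-\alpha\cdot\mu')\,d\alpha=W^{-RT}P^{RT-Rk}\bigl(\mathfrak S(\mu')\mathfrak J(P^{-k}\mu')+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\alpha=a+P^{-k}\gamma\in\mathfrak M$, where $a$ has order $q$. Split the sum $f_c$ into classes modulo $qW$ and apply Poisson summation. The nonzero frequencies involve the Fourier transform of $\phi_c(t)e((\lambda_c\cdot\gamma)t^k)$ at nonzero multiples of $P/(qW)\gg P^{2/3}$. Since $\lambda_c\cdot\gamma\ll P^{1/3}$, repeated integration by parts gives
\[
f_c(\lambda_c\cdot\alpha)=W^{-1}P\,S^{(c)}(\lambda_c\cdot a)\,v_c(\lambda_c\cdot\gamma)+O(P^{-A})
\]
for every fixed $A$. Multiply these formulas and integrate over $\mathfrak M$. By absolute convergence, completing the sum over $a$ and the integral over $\gamma$ changes their product by $o(1)$, uniformly in $\mu'$. The completed integral is $\mathfrak J(P^{-k}\mu')$, by Fourier inversion.
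\end{proof}

\begin{lemma}\label{lem:minor}
Put $\tau=T/(4Rk(k-1))$. Then $F(\alpha)\ll P^{RT-\tau+\eps}$ for $\alpha\in\mathfrak m$.
\end{lemma}

\begin{proof}
We use the following estimate, which is Weyl's inequality for $k=2$ and \cite[Theorem~5]{Bourgain} for $k\geq3$. If the coefficient of $z^k$ in a real polynomial $\Psi$ of degree at most $k$ lies within $q^{-2}$ of a reduced fraction with denominator $q$, then
\begin{equation}\label{eq:Weyl}
\sum_{1\leq z\leq Z}e(\Psi(z))\ll Z^{1+\eps}\bigl(q^{-1}+Z^{-1}+qZ^{-k}\bigr)^{1/(k(k-1))}.
\end{equation}

Put $X=P^{1/(4R)}$. By Dirichlet's theorem, for each $c\in\cC_1$ there are coprime integers $a_c$ and $1\leq q_c\leq P^k/X$ with $|q_cW^k(\lambda_c\cdot\alpha)-a_c|\leq XP^{-k}$. Suppose that $q_c\leq X$ for all $c$ in some $B_t$. Solving for $\alpha$, we find that it lies within $O(XP^{-k})$ of a rational point with denominator $|\det B_t|\,W^k\prod_{c\in B_t}q_c\ll P^{1/4}$. So $\alpha\in\mathfrak M$.

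Thus, for $\alpha\in\mathfrak m$, each $B_t$ contains an index $c$ with $X<q_c\leq P^k/X$. For this $c$, substitute $x=b_c+Wz$ in $f_c$. Partial summation and \eqref{eq:Weyl} give $f_c(\lambda_c\cdot\alpha)\ll P^{1+\eps}X^{-1/(k(k-1))}$. We use this for one factor in each of the $T$ bases, and bound the other factors by $O(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
For $c\in\cC_2$, define $Y_c\asymp P^{1/L}$ by $b_c\prod_{i=1}^L(2^iY_c)=\xi_{\infty,c}P$. Fix a small $\eta>0$. Let $\cX_c$ be the set of integers $b_cp_1\cdots p_L$, where the $p_i$ are primes with
\[
p_i\equiv1\pmod{W'},\qquad(1-\eta)2^iY_c<p_i\leq2^iY_c.
\]
By the prime number theorem in arithmetic progressions, $|\cX_c|\gg P(\log P)^{-L}$. Put
\[
G_c(\beta)=\sum_{x\in\cX_c}e(\beta x^k).
\]
Since $\cX_c\subset b_c\,\cA_{\{1,\dots,L\}}(Y_c)$, Theorem~\ref{thm:mean} gives $\int_0^1|G_c|^s\ll P^{s-k+\delta}$.

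Choose $\eta$ and $\cN_\infty$ small enough that the following holds whenever $x\in\prod_{c\in\cC_2}\cX_c$ and $P^{-k}\mu\in\cN_\infty$: each $x_c/P$ lies in the corresponding interval of $\cU_\infty$, and $\mu'=\mu-\Phi_2(x)$ satisfies $\mathfrak J(P^{-k}\mu')\geq\frac12\mathfrak J(\Phi_1(\xi_\infty))$. If $\mu\in\cN_p$, we also have $\mu'\in\Phi_1(\xi_p)+\Lambda_p$, by the choice of $W'$.

By orthogonality, the number of solutions in the theorem is at least
\begin{equation}\label{eq:count}
\int_{(\R/\Z)^R}F(\alpha)\prod_{c\in\cC_2}G_c(\lambda_c\cdot\alpha)\,e(-\alpha\cdot\mu)\,d\alpha.
\end{equation}
Expand the sums $G_c$, and apply Lemma~\ref{lem:major} and \eqref{eq:series} to each $\mu'$. The contribution of $\mathfrak M$ to \eqref{eq:count} is then
\[
\gg P^{RT-Rk}\prod_{c\in\cC_2}|\cX_c|\gg P^{|\cC|-Rk}(\log P)^{-L|\cC_2|}.
\]

For any basis $B$, the map $\alpha\mapsto(\lambda_c\cdot\alpha)_{c\in B}$ preserves Haar measure on $(\R/\Z)^R$. Apply H\"older's inequality to the $s$ disjoint bases in $\cC_2$, and bound the remaining sums by $O(P)$. This gives
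\[
\int_{(\R/\Z)^R}\prod_{c\in\cC_2}|G_c(\lambda_c\cdot\alpha)|\,d\alpha\ll P^{|\cC_2|-Rs}\,P^{R(s-k+\delta)}.
\]
By Lemma~\ref{lem:minor}, the contribution of $\mathfrak m$ to \eqref{eq:count} is therefore $O(P^{|\cC|-Rk+R\delta-\tau+\eps})$. Since $\tau>1/(4Rk)=R\delta$, this is smaller than the contribution of $\mathfrak M$ by a power of $P$.
\end{proof}

\section{Magic Sums and Rational Points}\label{sec:final}

We return to the system \eqref{eq:magic}, for which $|\cC|=n^2$ and $R=2n+1$. Assume that $n\geq20k+120$. By concavity of the logarithm, $\log k\leq k/20+2$ and $\log(2n+1)\leq n/1000+6.61$. Hence
\[
9.4k+7\log(kR)-4\leq9.75k+0.007n+56.3\leq\frac{n-3}2\leq\Bigl\lfloor\frac n2\Bigr\rfloor-1,
\]
where the second inequality holds because $0.493n\geq9.86k+59$. By Proposition~\ref{prop:bases}, Theorem~\ref{thm:system} applies. To use it, we need local solutions with any given magic sum.

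\begin{lemma}\label{lem:local}
For every prime $p$ and every $N_p\in\Z_p$, there is a vector $\xi_p\in\Z_p^{\cC}$ with no zero coordinate such that $\Phi(\xi_p)=(N_p,\dots,N_p)$.
\end{lemma}

\begin{proof}
Since $n\geq4k$, we can write $N_p=y_1^k+\dots+y_n^k$ with $y_i\in\Z_p$ and $y_1$ a unit, by \cite[Lemma~2.15]{Vaughan} and Hensel's lemma. Replace each $y_i$ that is zero by a high power of $p$, and restore the equation by adjusting $y_1$, again with Hensel's lemma. For every $n\geq4$ there is a Latin square of order $n$ in which both diagonals also contain every symbol \cite{Gergely}. Substitute $y_1,\dots,y_n$ for its symbols.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Take an ordinary magic square with entries $1,\dots,n^2$, scale it to have magic sum $1$, and let $\xi_\infty$ consist of the positive $k$th roots of its entries. Let $\cU_\infty$ be the set of real vectors with distinct positive coordinates. Take $\Sigma=\Sigma_0$ and $\cU_p=\Z_p^{\cC}$.

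Given $(N_p)\in\prod_{p\in\Sigma}\Z_p$, apply Theorem~\ref{thm:system} with the vectors $\xi_p$ of Lemma~\ref{lem:local}, with $\mu=(N,\dots,N)$ and with $P=N^{1/k}$. Then $P^{-k}\mu=\Phi(\xi_\infty)$. So the conclusion of Theorem~\ref{thm:sums} holds for all large integers $N$ in some neighborhood of $(N_p)$. Finitely many of these neighborhoods cover the compact space $\prod_{p\in\Sigma}\Z_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
Suppose that we are given smooth points of $V_{n,k}(\Q_v)$ at finitely many places $v$. By Proposition~\ref{prop:integral} and the implicit function theorem, we may move them slightly so that they lie in $V_{n,k}^\circ$. Using the point $[1:\dots:1]$ at additional places, we may assume that the set of places is $\Sigma\cup\{\infty\}$ with $\Sigma\supset\Sigma_0$. Represent the points by vectors $\xi_v$, integral at the finite places, and write $\Phi(\xi_v)=(N_v,\dots,N_v)$.

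Let $\cU_v$ be any neighborhoods of the $\xi_v$, and let $\cN_v$ be given by Theorem~\ref{thm:system}. By the Chinese remainder theorem, there is an integer $N=N_\infty P^k+O(1)$ such that $\mu=(N,\dots,N)$ lies in $\cN_p$ for all $p\in\Sigma$. For large $P$ we also have $P^{-k}\mu\in\cN_\infty$. Theorem~\ref{thm:system} then gives a rational point of $V_{n,k}$ close to all the given points. This proves weak approximation. Zariski density follows, because $V_{n,k}$ is geometrically integral and has a smooth real point.

Finally, a solution of \eqref{eq:magic} in positive integers with $N\leq H^k$ prime is primitive and has height at most $H$. Distinct such solutions give distinct rational points. Summing the bound of Theorem~\ref{thm:sums} over the primes $H^k/2<N\leq H^k$ gives the stated count.
\end{proof}

\begin{remark}
We have not optimized the constant $20$. However, no mean value estimate can bring this argument down to $n>2k$. The diagonal solutions show that an $s$th moment of size about $P^{s-k}$ requires $s\geq2k$, and there are fewer than $n/2$ disjoint bases. So the method needs $n>4k$, and the range $2k<n\leq4k$ calls for a different idea.
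\end{remark}

\end{document}
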